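\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,enumerate}
\usepackage[arrow,matrix,curve]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\nat}{\mathit{nat}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\logequ}{\Leftrightarrow}
\newcommand{\W}{\mathcal{W}}
\newcommand{\muW}{\mu\mathcal{W}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{(\mathrm{#1})}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\DNS}{\mathrm{DNS}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\WNP}{\mathrm{WNP}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bd}{\mathit{bd}}
\newcommand{\Cantor}{\mathcal{C}}
\newcommand{\Fin}{\mathit{Fin}}

\begin{document}

\title{On the excluded middle needed for finitely red streams}
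\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezem, Nakata and Uustalu compared six constructive readings of ``this stream
is finitely red'' and left two implications open. We show that neither is
provable, even with Church's Thesis, and we determine all dependencies among
the implications of their hierarchy. A propositional law for semidecidable
statements yields the first open implication exactly when it yields LPO, and
the second exactly when it yields Markov's Principle. Yet neither implication
is equivalent to any set of first-order principles. We also extend their
analysis of the weak until operator from $\omega$ to all countable ordinals,
and show that it has no constructive countable closure ordinal.
\end{abstract}

\maketitle

\section{Introduction}

To say that a process stops, one may say that every run of it is finite, or
that one can reason about it by induction. A classical mathematician does not
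distinguish the two, and an intuitionist passes from the first to the second by
Bar Induction. This paper is about the price of that passage in the simplest
case, where the process is deterministic and merely moves from one red position
to the next in a stream of reds and blues.

Bezem, Nakata and Uustalu~\cite{BNU} studied six classically equivalent
properties of such a stream.
\begin{enumerate}[(a)]
\item It is \emph{eventually all blue}.
\item It is \emph{boundedly red}: its number of reds has an upper bound.
\item It is \emph{almost always blue}: it belongs to the least fixed point
$\muW$ of the weak until operator. Equivalently, its red positions form a
Noetherian set.
\item It has \emph{streamless red positions}: every increasing sequence of
positions hits a blue.
\item It is \emph{not not eventually all blue}.
\item It is \emph{not infinitely often red}.
\end{enumerate}
Their main result is a hierarchy of these properties in which the gaps are
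measured by weak forms of excluded middle: the Limited Principle of Omniscience
(LPO), Markov's Principle (MP) and a Double Negation Shift (DNS). Two
implications escaped this analysis. We call $\pr d\imp\pr c$ the
\emph{Noetherian Principle} (NP) and its consequence $\pr d\imp\pr e$ the
\emph{Weak Noetherian Principle} (WNP). In~\cite{BNU}, NP is derived both from
LPO and from Bar Induction, and the constructive status of NP and WNP is left
open. A third question asked there is whether the weak until operator has a
constructive closure ordinal. Streamless and Noetherian sets were later
separated in general~\cite{BCNP}, but not by a decidable set of numbers.

All three questions have negative answers, if ordinals are understood to be
countable. Our aim is to go on from there and find out what the missing
implications require.
\begin{enumerate}[(1)]
\item Up to equivalence, conjunctions of implications between (a)--(f) have
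exactly eight different strengths (Theorem~\ref{thm:eight}).

\item LPO is the optimal propositional hypothesis for NP. If the semidecidable
instances of \emph{any} set of propositional formulas prove NP, then they prove
LPO. Likewise, if they prove WNP, then they prove MP. No propositional logic
short of classical logic proves WNP, even when applied to arbitrary statements
(Theorem~\ref{thm:optimal}).

\item Nevertheless, the two gaps cannot be measured as the others were. Neither
NP nor WNP is equivalent to a set of first-order principles
(Theorem~\ref{thm:firstorder}).

\item Church's Thesis does not prove WNP, and together with MP it does not prove
NP. One primitive recursive stream witnesses both facts
(Theorem~\ref{thm:CT}).

\item Closure of the weak until operator at $\omega\cdot\alpha+k$ is equivalent
to a principle $\LPO_\alpha$, where $\LPO_1$ is LPO. These principles strictly
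decrease in strength. Every countable limit ordinal is the closure ordinal in
some model, and in one model no countable ordinal is
(Theorems~\ref{thm:closure} and~\ref{thm:ordinals}).
\end{enumerate}

Section~\ref{sec:views} fixes the setting and translates (c), (d) and (e) into
topology. Section~\ref{sec:spaces} supplies the spaces we need. Results
(1)--(4) are proved in Section~\ref{sec:analysis}, and (5) in
Section~\ref{sec:closure}. Section~\ref{sec:related} discusses earlier work and
the origins of our tools, and Section~\ref{sec:conclusion} draws the resulting
picture.

Our constructive theory $\HH$ is intuitionistic higher-order arithmetic, that
is, the logic of toposes with natural numbers, together with Dependent Choice
(DC) for relations on arbitrary subsets of arbitrary types. We reason about its
models classically, in ZFC.

\section{Two views of finitely red streams}\label{sec:views}

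A stream can be looked at from inside $\HH$, where it is a sequence of colors,
or from outside a topological model, where it is a continuous family of such
sequences. We set up the two views in turn.

\subsection{The logical view}\label{sec:logical}

A stream is a function $s:\nat\to\{R,B\}$. We write $s@n$ for its color at $n$,
$s|_n$ for its suffix at $n$, and
\[
r_n \quad\text{for}\quad \exists m\geq n.\ s@m=R,
\]
or $r_n(s)$ when $s$ needs to be named. The statements $r_0(s)$ are the
\emph{semidecidable} ones. For a stream predicate $Y$, the weak until operator
is given by
\[
\W_Y\,s \quad\logequ\quad
\forall \ell.\ \big((\forall k<\ell.\ s@k=B)\wedge s@\ell=R\big)\imp
Y\,s|_{\ell+1},
\]
and $\muW$ is its least fixed point. In the equivalent forms established
in~\cite[Sec.~3]{BNU}, the six properties read:
\[
\begin{array}{ll@{\qquad}ll}
\pr a & \exists n.\ \neg r_n &
\pr d & \forall i \text{ strictly increasing}.\ \exists n.\ s@(i\,n)=B\\[.5ex]
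\pr b & \exists n.\,\forall m.\ \#\{k\leq m\mid s@k=R\}<n &
\pr e & \neg\forall n.\ \neg\neg r_n\\[.5ex]
\pr c & \muW\,s &
\pr f & \neg\forall n.\ r_n
\end{array}
\]
An implication between two of them is understood to be quantified over all
streams, unless a subscript names the stream. We use the principles
\[
\begin{array}{ll}
\LPO: & \forall s.\ r_0\vee\neg r_0\\
\MP: & \forall s.\ \neg\neg r_0\imp r_0\\
\DNS: & \forall s.\ (\forall n.\,\neg\neg r_n)\imp\neg\neg\forall n.\,r_n
\end{array}
\]
The following is known.

\begin{lemma}[{\cite[Sec.~4]{BNU}}]\label{lem:known}
The implications $\pr a\imp\pr b\imp\pr c\imp\pr d\imp\pr f$ and
$\pr c\imp\pr e\imp\pr f$ are provable. Each of $\pr b\imp\pr a$ and
$\pr c\imp\pr b$ is equivalent to $\LPO$. Each of $\pr e\imp\pr d$ and
$\pr f\imp\pr d$ is equivalent to $\MP$. The implication $\pr f\imp\pr e$ is
equivalent to $\DNS$. Finally, $\LPO$ implies $\NP$.
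\end{lemma}

Our starting point is that (c) is (e) with an arbitrary proposition $u$ in the
role of falsity.

\begin{lemma}\label{lem:key}
For every stream $s$:
\begin{enumerate}[\rm(i)]
\item $\forall n.\ (r_n\imp\muW\,s)\imp\muW\,s$;
\item $\muW\,s\ \logequ\ \forall u.\ (\forall n.\ (r_n\imp u)\imp u)\imp u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\W_Y(R\,t)\logequ Y\,t$ and $\W_Y(B\,t)\logequ\W_Y\,t$. As $\muW$
is a fixed point, it holds of a stream if and only if it holds of its tail. So
$\muW\,s|_m\logequ\muW\,s$ for all $m$. Therefore $r_n\imp\muW\,s$ gives
$\W_{\muW}\,s|_n$, which is $\muW\,s|_n$, and hence $\muW\,s$.

(ii), ($\imp$): Assume $\forall n.\ (r_n\imp u)\imp u$, and let $Y\,t$ be
$\forall n.\ t=s|_n\imp u$. If $\W_Y\,s|_n$, then $r_n\imp u$, by looking at the
first red from $n$ on, and so $u$. Thus $\W_Y\subseteq Y$, whence
$\muW\subseteq Y$. From $Y\,s$ we get $u$.

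($\Leftarrow$): Take $u$ to be $\muW\,s$ and use (i).
\end{proof}

\subsection{The topological view}

We use the usual interpretation of higher-order arithmetic in sheaves over a
space $X$~\cite{FH,TvD}. A statement $\varphi$ with parameters defined over an
open set $U$ has an open truth value $\val\varphi\subseteq U$. It \emph{holds
on} $U$ if $\val\varphi=U$. Conjunction, disjunction and $\exists n$ are
interpreted by intersection and union, $\forall n$ by the interior of the
intersection, and $\val{\varphi\imp\psi}$ is the largest open subset of $U$
whose intersection with $\val\varphi$ lies in $\val\psi$. Over $U$, a
proposition is an open subset, a predicate on $\nat$ is a sequence of open
subsets, a function $\nat\to\nat$ is a continuous map to Baire space, and a
stream is a continuous map to Cantor space $\Cantor=\{R,B\}^{\mathbb N}$. A
universal statement about these holds on $U$ if all its instances over all open
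$O\subseteq U$ hold on $O$.

Suppose that every open cover of an open subset of $X$ has a disjoint open
refinement. Then local witnesses can be glued, so an existential statement that
holds on $U$ has a witness over $U$. Iterating this shows that DC holds, and $X$
is a model of $\HH$.

Call a space \emph{standard} if it is Hausdorff, hereditarily Lindel\"of and has
a base of clopen sets. Subspaces of $\Cantor$ and countable regular Hausdorff
spaces are standard, and so are subspaces of standard spaces. In a standard
space, every open cover of an open set is refined by a countable partition of
that set into clopen sets. In particular, standard spaces are models of $\HH$.

For a stream $s$ over $U$, consider the relatively closed sets
\[
Z_n=\{x\in U\mid s(x)|_n\text{ is all blue}\}=U\setminus\val{r_n}.
\]
We say that $s$ \emph{settles on} $C\subseteq U$ if some $Z_n\cap C$ has
non-empty interior in $C$. Recall that a set is \emph{locally closed} if it is
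the difference of two open sets. Property (d) turns out to be about points,
while (c) and (e) are about settling.

\begin{lemma}\label{lem:criteria}
Let $s$ be a stream over an open subset $U$ of any space.
\begin{enumerate}[\rm(i)]
\item $\pr d_s$ holds on $U$ iff $U=\bigcup_n Z_n$.
\item $\pr e_s$ holds on $U$ iff $s$ settles on every non-empty open
$C\subseteq U$.
\item $\pr c_s$ holds on $U$ iff $s$ settles on every non-empty locally closed
$C\subseteq U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $U=\bigcup_n Z_n$ and let $i$ be strictly increasing over an open
$O\subseteq U$. For $x\in O$ there is an $n$ with $s(x)@(i(x)\,n)=B$, and by
continuity this remains true near $x$. Conversely, if $s(x)$ has infinitely many
reds, let $i$ be the constant map whose value is their increasing enumeration.
Then $x\notin\val{\exists n.\ s@(i\,n)=B}$.

(ii) and (iii): Let $u\subseteq O\subseteq U$ be open and put $C=O\setminus u$.
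Over $O$, the value of $r_n\imp u$ is the interior of $(Z_n\cap O)\cup u$. This
is the union of $u$ and the interior of $Z_n\cap C$ in $C$. Hence
$\forall n.\ (r_n\imp u)\imp u$ holds on $O$ iff $s$ does not settle on $C$.
Taking $u=\emptyset$ gives (ii). Letting $u$ vary gives (iii), by
Lemma~\ref{lem:key}(ii).
\end{proof}

\section{Some spaces}\label{sec:spaces}

\subsection{Baire spaces}

A space is \emph{Baire} if no non-empty open subset is a countable union of
relatively closed sets with empty interior. It is \emph{completely Baire} if all
its closed subspaces are Baire. These two conditions are the topological content
of the two open implications.

\begin{lemma}\label{lem:baire}
$\WNP$ holds in every Baire space, and $\NP$ holds in every completely Baire
space. For standard spaces, both converses are true.
\end{lemma}

\begin{proof}
The first sentence follows from Lemma~\ref{lem:criteria}, since a locally closed
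set is an open subset of a closed subspace.

For the converses, let $X$ be standard and not completely Baire. There are an
open $U$ and a non-empty relatively closed $C\subseteq U$ that is a countable
union of relatively closed sets with empty interior in $C$. If $X$ is not Baire,
we can take $C=U$. Adding countably many clopen sets with union $U\setminus C$,
we can write $U=\bigcup_k C_k$, where $C_k$ is closed in $U$ and $C_k\cap C$ has
empty interior in $C$. Write $C_k=\bigcap_t D_{k,t}$ with $D_{k,t}$ clopen in
$U$ and decreasing in $t$. For $x\in U$, put $\kappa_0(x)=0$ and
\[
\begin{array}{lll}
s(x)@t=B, & \kappa_{t+1}(x)=\kappa_t(x) & \text{if } x\in D_{\kappa_t(x),t},\\
s(x)@t=R, & \kappa_{t+1}(x)=\kappa_t(x)+1 & \text{otherwise}.
\end{array}
\]
Thus $\kappa_t(x)$ is a guess at a $k$ with $x\in C_k$, and a red marks a refuted
guess. Each $\kappa_t$ is locally constant, and $s$ is continuous.

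If $x\in C_k$, the guess never exceeds $k$, so $s(x)$ has at most $k$ reds. Hence
$\pr d_s$ holds on $U$. If $x\in Z_n$, then $x\in C_{\kappa_n(x)}$. So $Z_n$ is
locally contained in a single $C_k$, and $s$ does not settle on $C$. By
Lemma~\ref{lem:criteria}, $\pr c_s$ does not hold on $U$, and if $C=U$, neither
does $\pr e_s$.
\end{proof}

Let $\Fin\subseteq\Cantor$ be the space of eventually blue streams. It is
countable and has no isolated points, so it is not Baire. This already answers
two of the questions.

\begin{corollary}\label{cor:fin}
$\WNP$ and $\NP$ fail in $\Fin$, and so are not provable in $\HH$.
\end{corollary}

\subsection{Adding Markov's Principle}

For a standard space $X$, let $X^+$ be the set $X\times\{0,1\}$ with the open
sets
\[
(U,A)\;=\;(U\times\{0\})\cup(A\times\{1\}),\qquad
U\text{ open in }X,\quad U\subseteq A\subseteq X.
\]
The projection $\pi:X^+\to X$ is continuous, and $X\times\{0\}$ is a closed copy
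of $X$. Each point $(x,1)$ is isolated, and its closure is $\{(x,0),(x,1)\}$.
Consequently a stream over $\pi^{-1}U$ takes the same value at $(x,0)$ and
$(x,1)$, and has the form $s\circ\pi$ for a stream $s$ over $U$.

Passing to $X^+$ makes MP true without repairing NP.

\begin{lemma}\label{lem:plus}
$X^+$ is a model of $\HH+\MP$. If $\NP$ fails in $X$, then it fails in $X^+$.
\end{lemma}

\begin{proof}
Given a cover of $(U,A)$ by sets $(U_i,A_i)$, refine $(U_i)_i$ to an open
partition $(V_j)_j$ of $U$. The sets $\pi^{-1}V_j$ and the singletons
$\{(x,1)\}$ with $x\in A\setminus U$ form a disjoint open refinement. So DC
holds.

If $\neg\neg r_0$ holds on $(U,A)$, then $\val{r_0}$ is dense in it and contains
all $(x,1)$ with $x\in A$. For $x\in U$ the stream has the same value at $(x,0)$
as at $(x,1)$, so $(x,0)\in\val{r_0}$ too. So MP holds.

Finally, let $s$ over $U$ be pointwise eventually blue and not settle on a
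non-empty locally closed $C$. Then $s\circ\pi$ is pointwise eventually blue and
does not settle on the locally closed set $C\times\{0\}$. Apply
Lemma~\ref{lem:criteria}.
\end{proof}

\subsection{A maximal space}

Van Douwen~\cite[Example~3.3]{vD} constructed a countably infinite regular
Hausdorff space $M$ without isolated points such that every strictly finer
topology on $M$ has an isolated point. The space $M$ is standard and not Baire.
So WNP fails in $M$, and NP fails in $M^+$. Its interest for us lies in the known
fact that it has, locally, only three truth values.

\begin{lemma}\label{lem:three}
Let $x\in M$. Every open $V\subseteq M$ agrees on some neighborhood of $x$ with
one of $\emptyset$, $M\setminus\{x\}$ and $M$.
\end{lemma}

\begin{proof}
This is clear unless $x\in\overline V\setminus V$. In that case, every non-empty
set $O\cap(V\cup\{x\})$ with $O$ open contains the non-empty open set $O\cap V$,
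so it is not a singleton. Thus declaring $V\cup\{x\}$ open creates no isolated
point. By maximality it is open already, and it is the required neighborhood.
\end{proof}

\section{Analysis of the open implications}\label{sec:analysis}

\subsection{Their place in the hierarchy}

We first give the strength of every implication between the six properties, and
show that these strengths are related only in the expected ways.

\begin{theorem}\label{thm:eight}
The implication from a row to a column of the following table is equivalent to
the entry shown. All other implications between \textup{(a)--(f)} are provable.
\[
\begin{array}{c|ccccc}
 & \pr a&\pr b&\pr c&\pr d&\pr e\\\hline
\pr b&\LPO\\
\pr c&\LPO&\LPO\\
\pr d&\LPO&\LPO&\NP&&\WNP\\
\pr e&\LPO&\LPO&\MP\wedge\NP&\MP\\
\pr f&\LPO&\LPO&\MP\wedge\NP&\MP&\DNS
\end{array}
\]
Moreover,
\[
\LPO\imp\MP\imp\DNS\imp\WNP\qquad\text{and}\qquad\LPO\imp\NP\imp\WNP.
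\]
For each of the eight subsets of these five principles that are closed under the
displayed implications, there is a model of $\HH$ in which exactly that subset
holds.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:known} throughout. Clearly $\LPO\imp\MP\imp\DNS$. We have
$\DNS\imp\WNP$ because $\pr d\imp\pr f$, and $\NP\imp\WNP$ because
$\pr c\imp\pr e$. MP and NP together give $\pr f\imp\pr d\imp\pr c$, and hence
$\pr e\imp\pr c$. Conversely, $\pr e\imp\pr c$ gives $\pr e\imp\pr d$, hence MP,
hence WNP, hence $\pr d\imp\pr e\imp\pr c$. Every implication with an entry in
the first two columns entails $\pr b\imp\pr a$ or $\pr c\imp\pr b$, and LPO makes
all six properties equivalent. This proves the table.

The models are as follows, where $\omega+1$ is the convergent sequence.
\[
\begin{array}{l|l}
\text{space}&\text{principles that hold}\\\hline
\text{one point}&\text{all}\\
(\omega+1)^+&\MP,\ \DNS,\ \NP,\ \WNP\\
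\omega+1&\DNS,\ \NP,\ \WNP\\
\Cantor&\NP,\ \WNP\\
\Fin^+&\MP,\ \DNS,\ \WNP\\
\Fin^+\sqcup(\omega+1)&\DNS,\ \WNP\\
\Fin^+\sqcup\Cantor&\WNP\\
\Fin&\text{none}
\end{array}
\]
In the first three spaces, every non-empty subspace has an isolated point. So
they are completely Baire, as is $\Cantor$, and NP holds in these four. Over
$\omega+1$, let $s(n)=B^nR^\infty$ and $s(\omega)=B^\infty$. Then $\val{r_0}$ is
dense but not everything, so MP fails. Its preimage in $(\omega+1)^+$ is not
closed, so LPO fails there. If $\pr f_s$ holds on an open subset of $\omega+1$,
then $s$ is eventually blue at each isolated point of that subset, and so
settles on each of its non-empty open subsets. Thus DNS holds in $\omega+1$.

Over $\Cantor$, the identity stream satisfies (f), since $\Fin$ is dense. It does
not satisfy (e), since its sets $Z_n$ are finite. So DNS fails. The remaining
entries follow from Corollary~\ref{cor:fin} and Lemma~\ref{lem:plus}, because a
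sentence holds in a disjoint sum iff it holds in both summands.
\end{proof}

\subsection{Optimality of LPO}

Between MP and LPO, and beside them, there are many other omniscience
principles, and one could hope that some of them imply NP. We rule out all the
propositional ones at once. For a set $\Gamma$ of propositional formulas, let
$\Sigma(\Gamma)$ consist of the sentences
\[
\forall s_1,\dots,s_k.\ \gamma(r_0(s_1),\dots,r_0(s_k))\qquad(\gamma\in\Gamma),
\]
and let $\Omega(\Gamma)$ consist of the sentences
$\forall u_1,\dots,u_k.\ \gamma(u_1,\dots,u_k)$, where the $u_j$ range over all
propositions. LPO and MP have the form $\Sigma(\Gamma)$. So do WLPO and LLPO,
which come from $\neg p\vee\neg\neg p$ and
$\neg(p\wedge q)\imp\neg p\vee\neg q$.

\begin{theorem}\label{thm:optimal}
Let $\Gamma$ be any set of propositional formulas.
\begin{enumerate}[\rm(i)]
\item $\HH+\Sigma(\Gamma)$ proves $\NP$ iff it proves $\LPO$.
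\item $\HH+\Sigma(\Gamma)$ proves $\WNP$ iff it proves $\MP$.
\item $\HH+\Omega(\Gamma)$ proves $\WNP$ iff it proves the full Law of Excluded
Middle.
\end{enumerate}
\end{theorem}

\begin{proof}
The directions from right to left follow from Theorem~\ref{thm:eight}. For the
others, let $\Gamma_1$ be the set of formulas in one variable $p$ obtained from
members of $\Gamma$ by replacing each variable with one of $\bot,p,\top$. We need
two facts about a formula $\psi(p)$ in intuitionistic propositional logic.

Under the hypothesis $\neg\neg p$, the set $\{\bot,p,\top\}$ is closed under the
connectives up to equivalence. So $\psi$ is equivalent to one of its members,
and
\begin{equation}\label{eq:A}
\neg\neg p\vdash\psi\qquad\text{or}\qquad\psi\vdash\neg\neg p\imp p.
\end{equation}
Under the hypothesis $\neg\neg p\imp p$, the same is true of
$\{\bot,\,p,\,\neg p,\,p\vee\neg p,\,\top\}$. Indeed, $\neg\neg p$,
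$\neg p\imp p$ and $(p\vee\neg p)\imp p$ are then equivalent to $p$, while
$p\imp\neg p$ and $(p\vee\neg p)\imp\neg p$ are equivalent to $\neg p$, and the
other cases are immediate. Hence
\begin{equation}\label{eq:B}
(\neg\neg p\imp p)\vdash\psi\qquad\text{or}\qquad
\psi,\,(\neg\neg p\imp p)\vdash p\vee\neg p.
\end{equation}

(ii) and (iii): Suppose that $\neg\neg p\vdash\psi$ for all $\psi\in\Gamma_1$. We
show that $\Omega(\Gamma)$ holds in $M$. Take $\gamma\in\Gamma$, open sets as its
arguments, and $x\in M$. By Lemma~\ref{lem:three}, the value of $\gamma$ agrees
near $x$ with that of some $\psi\in\Gamma_1$ at $p=M\setminus\{x\}$. This $p$ is
dense, so $\neg\neg p$ holds, and therefore $\psi$ does. As WNP fails in $M$, it
follows that $\HH+\Omega(\Gamma)$ does not prove WNP.

So if $\HH+\Sigma(\Gamma)$ or $\HH+\Omega(\Gamma)$ proves WNP, then
by~\eqref{eq:A} some $\psi\in\Gamma_1$ entails $\neg\neg p\imp p$. Since $\bot$
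and $\top$ are semidecidable, $\Sigma(\Gamma)$ then gives MP, and
$\Omega(\Gamma)$ gives double negation elimination.

(i): Suppose that $(\neg\neg p\imp p)\vdash\psi$ for all $\psi\in\Gamma_1$. We
show that $\Sigma(\Gamma)$ holds in $M^+$. Near an isolated point, every truth
value is $\bot$ or $\top$. Near a point $(x,0)$, every stream factors through
$\pi$. So by Lemma~\ref{lem:three}, every semidecidable truth value agrees near
$(x,0)$ with $\bot$, $\top$ or $p=\pi^{-1}(M\setminus\{x\})$. We have
$\val{\neg p}=\{(x,1)\}$ and $\val{\neg\neg p}=p$, so every $\psi\in\Gamma_1$
holds at this $p$. Thus $\Sigma(\Gamma)$ holds in $M^+$, where NP fails.

So if $\HH+\Sigma(\Gamma)$ proves NP, then some $\psi\in\Gamma_1$ satisfies the
second alternative of~\eqref{eq:B}. By (ii), $\HH+\Sigma(\Gamma)$ also proves MP.
Together these give LPO.
\end{proof}

For example, WLPO holds in $M$, and MP and LLPO hold in $M^+$. So WLPO does not
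imply WNP, and MP with LLPO does not imply NP.

The restriction to propositional formulas is necessary. The principle
\begin{equation}\label{eq:two}
\forall s,n.\ r_n\vee(r_n\imp\forall m.\ r_m\vee\neg r_m)
\end{equation}
holds in $\omega+1$, so it does not even imply MP. But it implies NP. To see
this, assume $\pr d_s$ and write $u$ for $\muW\,s$. Note first that
$\forall n.\ r_n\vee u$ implies $u$: by DC there is a strictly increasing $i$
with $s@(i\,k)=R\vee u$ for all $k$, and some $i\,k$ is blue. With
Lemma~\ref{lem:key}(i), it follows that $\forall m.\ r_m\vee\neg r_m$ implies
$u$. By the same lemma, \eqref{eq:two} now gives $\forall n.\ r_n\vee u$, and so
$u$.

\subsection{First-order principles}

Could some principle with quantifiers, like~\eqref{eq:two}, be equivalent to NP?
By a \emph{first-order principle} we mean a sentence
$\forall\vec f\,\forall\vec P.\ \varphi$, where $\vec f$ and $\vec P$ range over
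functions and predicates on numbers, and $\varphi$ quantifies over numbers only.
This covers LPO, MP, DNS, all members of $\Sigma(\Gamma)$ and $\Omega(\Gamma)$,
and every schema of predicate logic over $\nat$, whether unrestricted or
restricted to a level of the arithmetical hierarchy. Such principles cannot
detect completeness of a space.

\begin{lemma}\label{lem:Gdelta}
A first-order principle that holds in all $G_\delta$ subspaces of $\Cantor$ holds
in all subspaces of $\Cantor$.
\end{lemma}

\begin{proof}
Replacing functions by their graphs, we may assume that the principle is
$\forall\vec P.\ \varphi$. Let $U$ be any subspace of $\Cantor$, with predicates
$\vec P$ over $U$. It suffices to show that $\varphi$ holds on $U$. For each
first-order sentence $\psi$ in $\vec P$ and the numerals, let $O_\psi$ be the
largest open subset of $\Cantor$ with $O_\psi\cap U\subseteq\val\psi_U$. Then
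$O_\psi\cap U=\val\psi_U$. Let $G$ be the set of all
$x\in\Cantor\setminus O_\bot$ such that, for all disjunctive and existential
sentences,
\[
x\in O_{\psi\vee\chi}\text{ implies }x\in O_\psi\cup O_\chi,\qquad
x\in O_{\exists n.\psi(n)}\text{ implies }x\in\textstyle\bigcup_n O_{\psi(n)}.
\]
There are countably many conditions, each defining the union of a closed and an
open set. So $G$ is a $G_\delta$ set, and it contains $U$.

Interpret $P(\vec n)$ over $G$ as $O_{P(\vec n)}\cap G$. We prove
$\val\psi_G=O_\psi\cap G$ by induction on $\psi$. The cases of atoms, $\bot$,
$\vee$ and $\exists$ hold by construction, and
$O_{\psi\wedge\chi}=O_\psi\cap O_\chi$ by maximality.

The case of $\psi\imp\chi$: By maximality,
$O_{\psi\imp\chi}\cap O_\psi\subseteq O_\chi$, which gives one inclusion.
Conversely, let $O$ be open with $O\cap G\cap O_\psi\subseteq O_\chi$. As
$U\subseteq G$, we get $O\cap U\subseteq\val{\psi\imp\chi}_U$, and so
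$O\subseteq O_{\psi\imp\chi}$.

The case of $\forall n.\,\psi(n)$: We have
$O_{\forall n.\psi(n)}\subseteq O_{\psi(n)}$ for every $n$. Conversely, if $O$ is
open and $O\cap G\subseteq O_{\psi(n)}$ for all $n$, then
$O\cap U\subseteq\val{\forall n.\,\psi(n)}_U$, and so
$O\subseteq O_{\forall n.\psi(n)}$.

Since $\varphi$ holds on $G$, we have $U\subseteq G\subseteq O_\varphi$, and
$\varphi$ holds on $U$.
\end{proof}

\begin{theorem}\label{thm:firstorder}
The first-order principles provable in $\HH+\NP$, taken together, do not imply
$\WNP$ over $\HH$. Hence neither $\NP$ nor $\WNP$ is equivalent over $\HH$ to a
set of first-order principles.
\end{theorem}

\begin{proof}
A $G_\delta$ subspace of $\Cantor$ is completely metrizable, hence completely
Baire, hence a model of $\HH+\NP$. By Lemma~\ref{lem:Gdelta}, all the principles
in question hold in $\Fin$, where WNP fails.
\end{proof}

\subsection{Computable streams}\label{sec:CT}

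NP is true classically and under Bar Induction. It remains to consider recursive
mathematics, which accepts MP and Church's Thesis,
\[
\CT:\qquad\forall f.\ \exists e.\ \forall n.\ \exists m.\
T(e,n,m)\wedge\mathit{out}(m)=f\,n .
\]
Here one might expect NP to be provable, because classically it is realizable in
Kleene's sense. Indeed, suppose that $s$ has finitely many reds and that $k$
realizes $\forall n.\ (r_n\imp u)\imp u$, a realizer of $r_n$ being a red
position $m\geq n$. The recursion theorem gives $a$ with
$a\,n\simeq k\,n\,(\lambda m.\ a\,(m+1))$, and $a\,n$ realizes $u$ by induction
on the number of reds from $n$ on. But this induction is not constructive, and
the expectation is wrong.

\begin{theorem}\label{thm:CT}
There is a primitive recursive stream $S$ such that
\begin{enumerate}[\rm(i)]
\item $\HH+\CT+\MP$ does not prove $\pr d_S\imp\pr c_S$;
\item $\HH+\CT+\pr d_S+\neg\pr e_S$ is consistent.
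\end{enumerate}
\end{theorem}

The stream $S$ has infinitely many reds, but they are very far apart. Let
$\mathsf Z$ be classical Zermelo set theory with choice, all of whose
arithmetical theorems are true, and let $\Pi$ be the set of true $\Pi^0_1$
sentences.

\begin{lemma}\label{lem:S}
There is a primitive recursive stream $S$ with infinitely many reds such that
$\mathsf Z+\Pi+\pr a_S$ is consistent.
\end{lemma}

\begin{proof}
Computably enumerate the programs $e_0,e_1,\dots$ that $\mathsf Z$ proves total,
and let $d$ be a program for the total function $n\mapsto\{e_n\}(n)+1$. Run $d$
on $0,1,2,\dots$ in succession, and let $S@m=R$ iff one of these runs ends at
step $m$. Then $S$ has infinitely many reds, and $\mathsf Z$ proves that $d$ is
total unless $\pr a_S$.

If the theory were inconsistent, $\mathsf Z+\theta$ would prove $d$ total for
some $\theta\in\Pi$. Consider the program that runs $d$ in parallel with a search
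for a counterexample to $\theta$, and returns $0$ if the search succeeds first.
$\mathsf Z$ proves it total, so it is some $e_k$. As $\theta$ is true, it
computes the same function as $d$. This is absurd at input $k$.
\end{proof}

Let $\MP_{\mathrm{pr}}$ be Markov's Principle for primitive recursive predicates
with number parameters only.

\begin{lemma}\label{lem:freyd}
There are a model of $\HH+\MP_{\mathrm{pr}}+\pr e_S$ and a proposition $u_0$ in
it such that $\forall n.\ (r_n(S)\imp u_0)\imp u_0$ holds but $u_0$ does not.
\end{lemma}

\begin{proof}
Let $\mathfrak M$ be an $\aleph_1$-saturated model of $\mathsf Z+\Pi+\pr a_S$.
Its sets form a topos with natural numbers, and so does the Freyd cover of that
topos~\cite[Part~II, Sec.~22]{LS}. The logic of the cover is that of a Kripke
model with two nodes. Truth at the upper node is truth in $\mathfrak M$. At the
root, the numbers are the standard ones, and a function is a pair consisting of
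a function on root elements and a function of $\mathfrak M$ that commute with
the transition maps. Let $u_0$ be the proposition that is true at the upper node
only.

As $\mathfrak M$ satisfies $\pr a_S$, the root forces $\pr e_S$. For standard
$n$, the root forces $r_n(S)$ but not $u_0$, so it does not force
$r_n(S)\imp u_0$. Hence it forces $\forall n.\ (r_n(S)\imp u_0)\imp u_0$.

The upper node satisfies $\MP_{\mathrm{pr}}$ and DC, so we check these at the
root. If the root forces the double negation of a $\Sigma^0_1$ sentence with
standard parameters, then $\mathfrak M$ satisfies that sentence. Its negation is
then not in $\Pi$, so it has a standard witness.

For DC, suppose that the root forces a relation $\rho$ to be total on a set $Y$,
and forces $x_0\in Y$. Choose root elements $x_1,x_2,\dots$ of $Y$ with
$\rho(x_n,x_{n+1})$ forced, and let $x_n'$ be the image of $x_n$ in
$\mathfrak M$. By DC in $\mathfrak M$, each finite sequence $x_0',\dots,x_n'$
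extends in $\mathfrak M$ to an infinite $\rho$-sequence in $Y$. By saturation,
there is one such sequence $a\in\mathfrak M$ with $a(n)=x_n'$ for all standard
$n$. The pair $((x_n)_n,a)$ is the required function at the root.
\end{proof}

We use the soundness of Kleene realizability for higher-order arithmetic,
formalized in that theory~\cite{Tr,vO}, in the following form. If
$\HH+\CT+\MP$ proves a sentence, then $\HH+\MP_{\mathrm{pr}}$ proves that it is
realized. First-order formulas have Kleene's clauses, so true negative formulas
and true $\Sigma^0_1$ formulas are realized. A propositional variable ranges over
arbitrary sets of realizers. Note that under CT, MP reduces to the self-realizing
$\MP_{\mathrm{pr}}$. To realize DC, one computes the successive realizers by
iteration and uses DC to select elements that match them.

\begin{proof}[Proof of Theorem~\ref{thm:CT}]
(i): Let $\mathsf T$ be $\HH+\CT+\MP+\pr e_S$. By MP, $\mathsf T$ proves
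\begin{equation}\label{eq:positive}
\forall i.\ \exists n.\ S@(i\,n)=B\ \vee\ i\,(n+1)\leq i\,n,
\end{equation}
which implies $\pr d_S$. So it suffices to show that $\mathsf T$ does not prove
$\muW\,S$. If it did, then by Lemma~\ref{lem:key}(ii) and soundness, the sentence
\[
\forall u.\ \pr e_S\imp\big(\forall n.\ (r_n(S)\imp u)\imp u\big)\imp u
\]
would be realized in the model of Lemma~\ref{lem:freyd}. Argue inside that model,
and take $\{k\mid u_0\}$ as the set of realizers of $u$. The first premise,
written as $\neg\forall n.\,\neg\forall m\geq n.\ S@m=B$, is negative and true,
so it is realized. The second is realized by $\lambda n.\lambda k.\,0$: if $k$
realizes $r_n(S)\imp u$, then $r_n(S)\imp u_0$, so $u_0$, so $0$ realizes $u$.
Hence $u$ is realized and $u_0$ holds. This contradicts the lemma.

(ii): Let $u$ be $\muW\,S$. In the topos $\mathcal E$ generated by $\mathsf T$,
take the closed subtopos $\mathcal E'$ given by the operator
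$p\mapsto p\vee u$~\cite[A4.5]{J}. It is non-degenerate because $\mathsf T$ does
not prove $u$. Its logic is obtained from that of $\mathcal E$ by reading $\bot$
as $u$ and adding a disjunct $u$ to disjunctions and existential statements. Its
natural numbers are the quotient of $\nat$ by the relation $n=m\vee u$.

By countable choice in $\mathcal E$, every function on this quotient is induced
by a function $\nat\to\nat$. The sentences CT and~\eqref{eq:positive} are built
from primitive recursive equations by $\wedge$, $\vee$ and quantifiers over
numbers and such functions. So they pass to $\mathcal E'$, and $\pr d_S$ holds
there. Under the assumption $u$, every object of $\mathcal E'$ is a singleton and
every predicate of $\mathcal E'$ is true. So a relation that is total in the
sense of $\mathcal E'$ is total in the sense of $\mathcal E$, and DC passes to
$\mathcal E'$ too. Finally, $\forall n.\ \neg\neg r_n(S)$ is read as
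$\forall n.\ ((r_n(S)\vee u)\imp u)\imp u$, which is true by
Lemma~\ref{lem:key}(i). Thus $\neg\pr e_S$ holds in $\mathcal E'$.
\end{proof}

\section{Transfinite fixed points}\label{sec:closure}

Call a relation $<$ \emph{well-founded} if it admits induction. Along any such
relation, we iterate the weak until operator by
\[
F^\xi\,s\quad\logequ\quad\exists\eta<\xi.\ \W_{F^\eta}\,s .
\]
Let $\Cl(\xi)$, \emph{closure at $\xi$}, be the statement
$\W_{F^\xi}\subseteq F^\xi$. Every stage is contained in $\muW$, so $\Cl(\xi)$
says that $F^\xi=\muW$. It is shown in~\cite[Sec.~3.8]{BNU} that $\Cl(\omega)$ is
equivalent to LPO. We now treat the later stages.

\subsection{The strength of closure}

Within $\HH$, a \emph{countable ordinal} $\alpha$ is a decidable set of numbers
with a decidable, well-founded, strict linear order. We write $\beta\leq\alpha$
for the elements of $\alpha+1$, and $\omega\beta+k$ for the pair $(\beta,k)$ in
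the lexicographic order. Along such orders the stages increase, and
$F^{\xi+1}=\W_{F^\xi}$. Hence, for $m\geq1$,
\begin{equation}\label{eq:m}
F^{\xi+m}\,s\ \text{ iff }\ F^\xi\text{ holds of the suffix after the $m$-th red
of $s$, whenever there is one.}
\end{equation}

A \emph{counter} for $s$ is a non-increasing sequence $h$ of ordinals with
$h(n+1)<h(n)$ whenever $s@n=R$. The stages can be described by counters.

\begin{lemma}\label{lem:counter}
$F^\xi\,s$ iff $s$ has a counter $h$ with $h(0)<\xi$. In particular, $F^\xi$ is
closed under taking suffixes.
\end{lemma}

\begin{proof}
($\imp$): By DC, choose $h(n)$ with $\W_{F^{h(n)}}\,s|_n$, starting below $\xi$.
If $s@n=B$, keep the value. If $s@n=R$, then $F^{h(n)}\,s|_{n+1}$, which supplies
a smaller one.

($\Leftarrow$): By induction on $\xi$. If the first red of $s$ is at $\ell$, then
$s|_{\ell+1}$ has a counter starting below $h(0)$, so $F^{h(0)}\,s|_{\ell+1}$.
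Thus $\W_{F^{h(0)}}\,s$.
\end{proof}

The principle that corresponds to closure is a graded form of the least element
principle. For $A\subseteq\alpha+1$, define $L_\delta A$ by recursion on
$\delta\leq\alpha$:
\[
L_\delta A\quad\logequ\quad\exists\delta'<\delta.\ \exists\beta\in A.\
\big((\exists\gamma\in A.\ \gamma<\beta)\imp L_{\delta'}A\big).
\]
So $L_0A$ is false, and $L_1A$ says that $A$ has a least element. Next, $L_2A$
offers a candidate $\beta$ with the promise that, should $\beta$ be beaten, a
least element can be found. The statement $L_\delta A$ gets weaker as $\delta$
grows. We put
\[
\LPO_\alpha:\qquad L_\alpha A\text{ holds whenever $A$ is the range of a
sequence }e:\nat\to\alpha+1 .
\]

\begin{theorem}\label{thm:closure}
For every countable ordinal $\alpha$ and every $k:\nat$, we have
$\Cl(\omega\alpha+k)\logequ\LPO_\alpha$.
\end{theorem}

\begin{proof}
Since $\W_Y(R\,t)\logequ Y\,t$, we have $\W_Y\subseteq\W_{Y'}$ iff
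$Y\subseteq Y'$. So $\Cl(\xi+1)\logequ\Cl(\xi)$, and it suffices to treat
$\Cl(\omega\alpha)$.

($\imp$): Let $A$ be the range of $e$, and put $g(n)=\min_{j\leq n}e(j)$. Call
$t$ a \emph{drop} if $g(t+1)<g(t)$. Define
\[
s@n=R\quad\text{iff}\quad t<n\leq 2t\text{ for some drop }t,
\]
so that a late drop causes many reds. Let $c(n)=\max(2t+1-n,0)$, where $t$ is the
last drop below $n$, and let $c(n)=0$ if there is no such drop. Then $s@n=R$ iff
$c(n)>0$. If $n$ is not a drop, then $c(n+1)=\max(c(n)-1,0)$. Hence
$h(n)=\omega g(n)+c(n)$ is a counter for $s$ with $h(0)\leq\omega\alpha$. So
$F^{\omega\alpha+1}s$, and by closure $F^{\omega\alpha}s$.

It remains to prove, by induction on $\delta\leq\alpha$, that
$F^{\omega\delta}\,s|_m$ implies $L_\delta A$ for every $m$. From
$F^{\omega\delta}\,s|_m$ we get $\delta'<\delta$ and $j\geq1$ with
$F^{\omega\delta'+j}\,s|_m$. Take $\beta=g(m+j)\in A$. If $A$ has an element
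below $\beta$, then there is a drop $t\geq m+j$. The positions $t+1,\dots,2t$ are
red, so $s|_m$ has at least $j$ reds. By~\eqref{eq:m}, some suffix of $s$
satisfies $F^{\omega\delta'}$, and the induction hypothesis gives $L_{\delta'}A$.
Thus $\delta'$ and $\beta$ witness $L_\delta A$.

($\Leftarrow$): Assume $F^{\omega\alpha+1}s$. Take a counter
$h(n)=\omega g(n)+c(n)$ for $s$ with $h(0)\leq\omega\alpha$, and let $A$ be the
range of $g$. We prove by induction on $\delta\leq\alpha$ that $L_\delta A$
implies $F^{\omega\delta}s$. The case $\delta=\alpha$ is what we need.

Let $\delta'<\delta$ and $\beta=g(n)$ witness $L_\delta A$, and put
$m=n+c(n)+1$. If $s$ has $m$ reds, then more than $c(n)$ of them are at positions
$\geq n$, so $g$ goes below $\beta$. In that case $L_{\delta'}A$ holds, so
$F^{\omega\delta'}$ holds of $s$ by the induction hypothesis, and hence of all
suffixes of $s$. By~\eqref{eq:m} we have $F^{\omega\delta'+m}s$, and therefore
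$F^{\omega\delta}s$.
\end{proof}

Below $\omega^2$, these principles are familiar propositional laws. The axioms of
\emph{bounded depth} are $\bd_0=\bot$ and
$\bd_{j}=q_{j}\vee(q_{j}\imp\bd_{j-1})$. The case $n=1$ of the next statement is
the result of~\cite{BNU}.

\begin{corollary}
For each natural number $n$, $\Cl(\omega n)$ is equivalent to
$\Sigma(\{\bd_n\})$.
\end{corollary}

\begin{proof}
We replace $\Cl(\omega n)$ by $\LPO_n$.

($\imp$): Given semidecidable $q_1,\dots,q_n$, the set
$A=\{\beta\leq n\mid q_{\beta+1}\wedge\dots\wedge q_n\}$ contains $n$ and is the
range of a sequence. We show by induction on $j\leq n$ that $j\in A$ and $L_jA$
imply $\bd_j$. The case $j=0$ is vacuous. For $j>0$, there is a $\beta\in A$ such
that $L_{j-1}A$ holds if $A$ has an element below $\beta$. If $\beta<j$, then
$q_j$. If $\beta\geq j$, then $q_j$ implies $j-1\in A$, hence $L_{j-1}A$, hence
$\bd_{j-1}$.

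($\Leftarrow$): Let $q_j$ say that $A$ has an element below $j$. By induction on
$j\leq n$, $q_j$ implies $L_jA$. We show by another induction that $q_{j+1}$ and
$\bd_j$ imply $L_jA$. The case $j=0$ is vacuous, and if $q_j$ holds we are done.
If $q_j\imp\bd_{j-1}$, then $q_j\imp L_{j-1}A$, and any $\beta\in A$ with
$\beta\leq j$ witnesses $L_jA$. As $q_{n+1}$ is true, $L_nA$ follows.
\end{proof}

\subsection{The possible closure ordinals}

A countable ordinal of the metatheory is, as a constant, a countable ordinal in
every topological model. Write $K^{(\delta)}$ for the $\delta$-th
Cantor--Bendixson derivative of a space $K$, obtained by deleting isolated points
$\delta$ times. A space is \emph{scattered} if every non-empty subspace has an
isolated point. The principle $\LPO_\alpha$ measures Cantor--Bendixson rank.

\begin{lemma}\label{lem:CB}
Let $X$ be standard and $\alpha$ countable.
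\begin{enumerate}[\rm(i)]
\item If $X^{(\alpha)}=\emptyset$, then $\LPO_\alpha$ holds in $X$.
\item If $X$ has a closed scattered subspace $K$ with
$K^{(\alpha)}\neq\emptyset$, then $\LPO_\alpha$ fails in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $A$ be the range of a sequence $e$ over an open set $U$. We show
$U\setminus X^{(\delta)}\subseteq\val{L_\delta A}$ by induction on
$\delta\leq\alpha$. A point $x\in U\setminus X^{(\delta)}$ is isolated in
$X^{(\delta')}$ for some $\delta'<\delta$. Let $\beta$ be the least value of
$e(x)$. Choose an open $O\ni x$ on which $\beta\in A$ holds and with
$O\cap X^{(\delta')}=\{x\}$. Over $O$, the value of
$\exists\gamma\in A.\ \gamma<\beta$ omits $x$, so it lies in $\val{L_{\delta'}A}$
by the induction hypothesis. Thus $L_\delta A$ holds on $O$.

(ii): Define $A$ by $\val{\alpha\in A}=X$ and
$\val{\gamma\in A}=X\setminus K^{(\gamma+1)}$ for $\gamma<\alpha$. This is the
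range of a sequence: write $X\setminus K^{(\gamma+1)}=\bigcup_t D_{\gamma,t}$
with $D_{\gamma,t}$ clopen, and list the constant $\alpha$ together with the maps
that are $\gamma$ on $D_{\gamma,t}$ and $\alpha$ elsewhere.

We show $\val{L_\delta A}\cap K^{(\delta)}=\emptyset$ by induction on
$\delta\leq\alpha$. Suppose that $\delta'<\delta$ and $\beta$ witness
$L_\delta A$ on an open set $O$ containing some $x\in K^{(\delta)}$. As
$x\in\val{\beta\in A}$, we have $\beta\geq\delta>\delta'$. The non-empty set
$O\cap K^{(\delta')}$ has an isolated point $y$. Then $y\notin K^{(\delta'+1)}$,
so $y\in\val{\delta'\in A}$, and therefore $y\in\val{L_{\delta'}A}$. This
contradicts the induction hypothesis.
\end{proof}

We can now answer the third question of~\cite{BNU}. Part (ii) below is not
limited to ordinals of the metatheory or to decidable orders. It applies, for
instance, to the nodes of any Brouwer tree of the model.

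\begin{theorem}\label{thm:ordinals}\leavevmode
\begin{enumerate}[\rm(i)]
\item Let $\alpha\geq1$ and $\xi$ be countable. In the ordinal space
$\omega^\alpha$, $\Cl(\xi)$ holds iff $\xi\geq\omega\alpha$.
\item The following holds in $\Cantor$: there is no well-founded relation on a
subset of $\nat$ with an element $a$ such that $\Cl(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): The space $\omega^\alpha$ is standard and scattered, and its $\beta$-th
derivative is empty iff $\beta\geq\alpha$. Write $\xi=\omega\beta+k$, and apply
Theorem~\ref{thm:closure} and Lemma~\ref{lem:CB}.

(ii): Suppose that, on a non-empty open $U$, the relation $\prec$ on
$D\subseteq\nat$ is well-founded and $\Cl(a)$ holds for some $a\in D$. For the
countable ordinals $\gamma$ of the metatheory, define predicates over $U$ by
\[
D_\gamma=\bigcup_{\gamma'<\gamma}
\{b\in D\mid\forall b'\prec b.\ b'\in D_{\gamma'}\}.
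\]
For each number $b$, the open sets $\val{b\in D_\gamma}$ increase with $\gamma$.
Since $U$ has a countable base, there is a countable $\gamma_0$ with
$D_{\gamma_0+1}=D_{\gamma_0}$. Induction along $\prec$ inside the model gives
$D_{\gamma_0}=D$.

By induction on $\gamma$, $b\in D_\gamma$ implies $\W_{F^b}\subseteq F^\gamma$.
Indeed, if $\gamma'<\gamma$ and all $b'\prec b$ are in $D_{\gamma'}$, then
$F^b\subseteq F^{\gamma'}$ by the induction hypothesis, and so
$\W_{F^b}\subseteq\W_{F^{\gamma'}}\subseteq F^\gamma$.

It follows that $\muW=\W_{F^a}\subseteq F^{\gamma_0}$, so $\Cl(\gamma_0)$ holds
on $U$. Writing $\gamma_0=\omega\beta+k$, we find that $\LPO_\beta$ holds in $U$.
But $U$ contains a copy of the countable compact space $\omega^\beta+1$, whose
$\beta$-th derivative is not empty. This contradicts Lemma~\ref{lem:CB}(ii).
\end{proof}

\section{Related work: streamless and almost-finite sets}\label{sec:related}

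Coquand and Spiwack~\cite{CS} conjectured that streamless sets cannot be proved
Noetherian. Bezem, Coquand, Nakata and Parmann~\cite{BCNP} separated the two
notions in a realizability model of type theory, by means of an undecidable
predicate. The case of decidable sets of numbers, which is NP, was singled out
in~\cite{BNU} as the harder one. The observation at the start of
Section~\ref{sec:CT} shows that Kleene realizability over a classical universe
cannot refute it. Further variants of Noetherianness are compared in~\cite{FUV}.

Decidable sets with property (d) are Veldman's \emph{almost-finite}
sets~\cite{V1,V2}. Using Brouwer's Continuity Principle, he showed that a
transfinite hierarchy of ``perhaps-finite'' sets lies between the finite and the
almost-finite ones. Our $L_\delta$ is modeled on his ``perhaps'' operation, and
Theorem~\ref{thm:ordinals}(ii) should be seen as a counterpart of his hierarchy
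theorem for the stages of $\W$. What Section~\ref{sec:closure} adds is the exact
strength of a collapse at each level, and a model for each level. Counters are
the ordinal mind change bounds of learning theory~\cite{FS}, and the stream in
Lemma~\ref{lem:baire} is an instance of learning by enumeration.

Fourman and Hyland~\cite{FH} gave a topological model in which Bar Induction
fails. Lubarsky~\cite{Lu} used a generic bounded sequence to refute the principle
BD-$\mathbb N$, in the same spirit as our use of $\Fin$. The separations among
LPO, MP and DNS alone are not new, and many separations of this kind are obtained
topologically in~\cite{HL}. The logic of maximal spaces was studied by
Bezhanishvili, Esakia and Gabelaia~\cite{BEG}. The dichotomies~\eqref{eq:A}
and~\eqref{eq:B} can also be read off the Rieger--Nishimura lattice~\cite{Ni}.

Section~\ref{sec:CT} combines three old devices: Kreisel's remark that true
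$\Pi^0_1$ axioms add no provably total functions, Smory\'nski's Kripke models
with a standard root below nonstandard models~\cite{Sm}, and Friedman's
translation~\cite{Fr}, in the guise of a closed subtopos.

\section{Conclusion}\label{sec:conclusion}

The left diagram shows all constructively provable implications between the six
properties, up to composition. The right one shows the eight strengths that a
conjunction of implications between them can have. No arrow can be added to
either diagram, other than composites.
\[
\xymatrix@R=1.2pc@C=1pc{
&\pr a\ar@{=>}[d]\\
&\pr b\ar@{=>}[d]\\
&\pr c\ar@{=>}[dl]\ar@{=>}[dr]\\
\pr d\ar@{=>}[dr]&&\pr e\ar@{=>}[dl]\\
&\pr f
}
\qquad\qquad
\xymatrix@R=1.2pc@C=1pc{
&\LPO\ar@{=>}[d]\\
&\MP\wedge\NP\ar@{=>}[dl]\ar@{=>}[d]\\
\MP\ar@{=>}[d]&\DNS\wedge\NP\ar@{=>}[dl]\ar@{=>}[d]\\
\DNS\ar@{=>}[d]&\NP\ar@{=>}[dl]\\
\WNP\ar@{=>}[d]\\
\top
}
\]
The two implications left open in~\cite{BNU} differ in kind from LPO, MP and DNS.
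Over standard spaces they express Baire category properties, and no first-order
principle captures them. Among propositional laws for semidecidable statements,
the weakest that suffice are LPO for NP and MP for WNP.

We note two limits of what has been proved. Theorem~\ref{thm:CT} is established
for higher-order arithmetic, and we make no claim about set theories with
Collection. Also, our proof of Theorem~\ref{thm:closure} uses Dependent Choice,
through Lemma~\ref{lem:counter}, and we do not know whether this can be avoided
for all $\alpha$.

\end{document}
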